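\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{informal}{Theorem}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\TXOR}{\mathrm{TXOR}}
\newcommand{\RE}{\mathsf{RE}}
\newcommand{\bvec}{\beta^{\mathrm{vec}}}
\newcommand{\bco}{\beta^{\mathrm{co}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sS}{\mathsf{S}}

\title{The Exact Price of a Tilt\\ \large Optimal Hardness of Approximation for Binary Nonlocal Games}
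\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cleve, Culf and Taller proved that approximating the quantum value of a tilted XOR game is $\RE$-complete, with a gap of about $10^{-8}$ below the value $\frac34$. We determine the exact approximation threshold for the bias of these games. A semidefinite program approximates the quantum bias within a factor $\sqrt2$, and achieving any smaller factor is $\RE$-hard. For general binary games, the threshold is exactly $\frac32$. We also raise the gap at completeness $\frac34$ to any constant below $\frac{13}{484}\approx0.0269$, which is within a factor $3$ of the best possible.

As a consequence, the supremum of the ratio between the commuting-operator bias and the quantum bias is $\sqrt2$ for tilted XOR games and $\frac32$ for binary games.
\end{abstract}

\section{Introduction}

A nonlocal game is played by two cooperating players, Alice and Bob, who cannot communicate. Each receives a random question and returns an answer, and a known predicate decides whether they win. The \textbf{quantum value} $\omega^*$ is the supremum of their winning probability when they share a finite-dimensional entangled state. Approximating it is $\RE$-complete~\cite{JNV20}.

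In a \textbf{binary game} both answers are bits, and in an \textbf{XOR game} only the parity of these bits matters. The quantum value of an XOR game is given by a semidefinite program~\cite{Tsi87,CHTW04}. Cleve, Culf and Taller~\cite{CCT26} found that this tractability is fragile. They introduced \textbf{tilted XOR games}, in which some rounds test Bob's bit alone, and showed that distinguishing $\omega^*\ge\frac34-\varepsilon$ from $\omega^*<\frac34-10^{-8}$ is $\RE$-complete. They asked whether the gap can be enlarged, and what happens between their hard and easy regions of parameters.

Their proof applies a gadget to the linear system games of Taller and Vidick~\cite{TV25}. Hardness for linear system games has since been obtained with perfect completeness, by Xu~\cite{Xu26} and by Fu, Yu, Zhang and Zhao~\cite{FYZZ26}, the latter with soundness $0.9135$. However, the gadget analysis in~\cite{CCT26} loses a factor $301814$. Combining it with~\cite{FYZZ26} gives a gap of about $3\cdot10^{-7}$, the best we know of from earlier work. Even optimal soundness for linear systems would leave that gap below $10^{-6}$.

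\subsection{Summary of results}

The \textbf{quantum bias} of a binary game is $\beta^*=2(\omega^*-\omega_0)$, where $\omega_0$ is the value of answering uniformly at random. For tilted XOR games, $\omega_0=\frac12$. Our main result locates the factor at which approximating the bias passes from polynomial time to undecidable.

\begin{informal}
The quantum bias of a tilted XOR game can be approximated in polynomial time within any factor greater than $\sqrt2$. Approximating it within any factor less than $\sqrt2$ is $\RE$-hard. For general binary games, both statements hold with $\frac32$ in place of $\sqrt2$.
\end{informal}

The hard instances in this theorem have constant but very small bias. Our second result gives a large additive gap at the completeness studied in~\cite{CCT26}.

\begin{informal}
For every $\delta\in(0,\frac{13}{484})$, it is $\RE$-complete to distinguish tilted XOR games with $\omega^*\ge\frac34$ from those with $\omega^*<\frac34-\delta$. For $\delta>\frac14-\frac1{4\sqrt2}\approx0.0732$, the problem is in $\mathsf P$.
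\end{informal}

All our reductions run in polynomial time and write the game out explicitly. The table compares the bounds for tilted XOR games.
\begin{center}
\begin{tabular}{lll}
 & From \cite{CCT26,FYZZ26} & This work\\ \hline
Bias ratio, $\RE$-hard below & $\approx1+10^{-6}$ & $\sqrt2$\\
Bias ratio, in $\mathsf P$ above & $\approx1.782$ & $\sqrt2$\\
Gap at $\frac34$, $\RE$-hard below & $\approx3\cdot10^{-7}$ & $\approx0.0269$\\
Gap at $\frac34$, in $\mathsf P$ above & $\approx0.091$ & $\approx0.0732$
\end{tabular}
\end{center}

The constant $\sqrt2$ has a simple origin. If a random variable $S$ has mean zero and $|S|\le1$, then $\E|1+S|=1$. If $S$ has mean zero and takes the values $-1\pm\sqrt2$, then $\E|1+S|=\sqrt2$. We construct a linear map $T$ that acts on Alice's observables. On a yes instance, $T$ sends her honest observables close to operators of the second kind. On a no instance, it sends \emph{all} observables close to operators of the first kind. Bob is then asked for the sign of $I+TA$.

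Raghavendra and Steurer~\cite{RS09} use operators of this type to turn gap instances of Grothendieck's inequality into hardness results, starting from unique games. The Unique Games Conjecture has now been proved~\cite{OAI26a}, but entangled unique games are easy~\cite{KRT10}, so they cannot be our starting point. We start from linear systems instead, encode their answers by characters, and let Bob's question have a randomly chosen size.

Several ingredients have earlier sources. Hadamard codes over a smoothly repeated system, and the use of coordinates that side information leaves untouched, come from~\cite{KS06,KMS17}; see also~\cite{OAI26b}. Squared operator Fourier coefficients serve as measurements in~\cite{TV25}, and~\cite{FYZZ26} combines repetition with Fourier decoding of affine answers. Our invariance principle joins the replacement argument of~\cite{MOO10}, which has a matrix version in~\cite{QY21}, with the link between symmetric statistics and Gaussian chaos in~\cite{DM83}. The choice of Bob's scale is analysed by an energy increment, as in~\cite{GT08,Gow10}. Grouping Schmidt coefficients by size is in the spirit of~\cite{Vid22}. The main new step is the operator $T$ and its analysis (Proposition~\ref{prop:transfer}).

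We do not determine the optimal soundness for each fixed completeness. Section~\ref{sec:cs} records the bounds that we obtain, and Section~\ref{sec:ext} treats general binary games and other models of entanglement.

\section{Preliminaries}

\subsection{Notation}

Write $\tau$ for the normalised trace. For a random matrix $F$, let $\|F\|_p=(\E\tau|F|^p)^{1/p}$, and let $\|F\|_\infty$ be the supremum of its operator norm. Arguments that are displayed and fixed are not averaged. These norms increase with $p$, satisfy H\"older's inequality, and are contracted by conditional expectations. For hermitian $F,F'$, put $\langle F,F'\rangle=\E\tau(FF')$. The positive and negative parts of $F$ are $F_+,F_-\ge0$.

A \textbf{table} is a function from a finite set, usually a probability space, to hermitian matrices of some fixed size. It is \textbf{bounded} if $\|F\|_\infty\le1$. Real linear maps between function spaces act on tables entry by entry.

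All groups are finite elementary abelian $2$-groups. For a table $A$ on a group $\Gamma$ and a character $z\in\widehat\Gamma$, let $\widehat A(z)=\E_\chi z(\chi)A(\chi)$, and set
\[
\cU(A)=\sum_z\|\widehat A(z)\|_4^4=\E_{\chi_1\chi_2\chi_3\chi_4=1}\tau\bigl(A(\chi_1)A(\chi_2)A(\chi_3)A(\chi_4)\bigr).
\]
The function $\cU^{1/4}$ is a norm. If $A$ is bounded, then $\cU(A)\le1$ and $\sum_z\widehat A(z)^2\le I$.

\subsection{Binary games and tilted XOR games}

A quantum strategy for a binary game consists of a state $\ket\psi$ and hermitian contractions $A_x,B_y$, its observables. Expanding the predicate shows that its value is $\omega_0+\frac12\Phi$, where
\begin{equation}\label{eq:functional}
\Phi=\sum_{x,y}H_{x,y}\bra\psi A_x\otimes B_y\ket\psi+\sum_yH_{\perp,y}\bra\psi I\otimes B_y\ket\psi+\sum_xH_{x,\perp}\bra\psi A_x\otimes I\ket\psi
\end{equation}
for real coefficients $H$ determined by the game. Thus $\beta^*=\sup\Phi$.

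Tilted XOR games correspond exactly to the functionals with $H_{x,\perp}=0$ whose coefficients have absolute values summing to $1$. The verifier samples a term with probability $|H|$ and checks that the product of the $\pm1$ answers occurring in it equals the sign of $H$. Allowing $H_{x,\perp}\ne0$ gives the \textbf{two-sided} tilted XOR games.

As in~\cite{CCT26}, $\TXOR^*_{c,s}$ is the promise problem of deciding whether a tilted XOR game has $\omega^*\ge c$ or $\omega^*<s$. For $c>s$ it lies in $\RE$, by a search over strategies.

\subsection{Linear systems}

Let $\cL$ be a list of equations over $\F_2$, each with three distinct variables. In the game $G_\cL$, Alice receives a uniform equation $e$ and returns one of its satisfying assignments, whose set we call $L_e$. Bob receives a uniform variable of $e$ and must agree with her on it. An \textbf{operator solution} assigns hermitian unitary matrices $W_i$ to the variables so that, for each equation with right side $b$, the three matrices commute and have product $(-1)^bI$.

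\begin{theorem}[{\cite[Theorem 1]{FYZZ26}}]\label{thm:lin}
There is a polynomial-time map from instances of the halting problem to lists $\cL$ as above, such that $\cL$ has an operator solution if the machine halts, and $\omega^*(G_\cL)\le0.9135$ otherwise.
\end{theorem}

We call these the \textbf{yes} and \textbf{no} instances. In $G_\cL$, Alice's answer determines the only winning answer for Bob. For such projection games, \cite{DSV15} proves $\omega^*(G^{\otimes K})\le(1-C_0(1-\omega^*(G))^{c_0})^{K/2}$ with absolute constants $C_0,c_0>0$. Hence there is an absolute $\theta<1$ such that every no instance satisfies
\begin{equation}\label{eq:parrep}
\omega^*(G_\cL^{\otimes K})\le\theta^K\qquad\text{for all }K\ge0.
\end{equation}

\section{Tilted XOR games}

\subsection{Rounding the vector relaxation}

Let $\bvec$ be the maximum of
\[
\sum H_{x,y}\langle p_x,q_y\rangle+\sum H_{\perp,y}\langle p_0,q_y\rangle+\sum H_{x,\perp}\langle p_x,p_0\rangle
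\]
over real unit vectors. It is the value of a semidefinite program. Any strategy with unitary observables supplies the feasible vectors $\ket\psi$, $(A_x\otimes I)\ket\psi$ and $(I\otimes B_y)\ket\psi$, so $\beta^*\le\bvec$.

\begin{theorem}\label{thm:round}
Every tilted XOR game satisfies $\beta^*\ge\bvec/\sqrt2$. Every binary game satisfies $\beta^*\ge\frac23\bvec$.
\end{theorem}

\begin{proof}
Write the optimal vectors as $p_x=\alpha_xp_0+p'_x$ and $q_y=\alpha'_yp_0+q'_y$, with $p'_x,q'_y\perp p_0$. Following Tsirelson~\cite{Tsi87}, take a linear map $\gamma$ from $p_0^\perp$ to hermitian matrices with $\gamma(p)^2=|p|^2I$. The players share $\cos\frac\vartheta2\ket{00}+\sin\frac\vartheta2\ket{11}$ together with a maximally entangled state. For $|\lambda|\le1$ and the Pauli matrices $\mathsf X,\mathsf Z$, let
\[
A_x=\lambda\alpha_x\,\mathsf Z\otimes I+\mathsf X\otimes\gamma(p'_x),\qquad B_y=\alpha'_y\,\mathsf Z\otimes I+\mathsf X\otimes\gamma(q'_y)^T.
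\]
The two summands in each observable anticommute, so the observables are contractions. Their marginals are $\lambda\alpha_x\cos\vartheta$ and $\alpha'_y\cos\vartheta$, and their correlation is $\lambda\alpha_x\alpha'_y+\langle p'_x,q'_y\rangle\sin\vartheta$.

For a tilted XOR game, Alice's marginals do not appear. Taking $\lambda=\cos\vartheta=\sin\vartheta=1/\sqrt2$ multiplies every term of the relaxation by $1/\sqrt2$.

For a binary game, use $(\lambda,\cos\vartheta,\sin\vartheta)=(1,\frac45,\frac35)$ with probability $\frac56$, and $(-1,0,1)$ with probability $\frac16$. Every term is multiplied by $\frac23$, since $\frac56\cdot\frac45=\frac56-\frac16=\frac56\cdot\frac35+\frac16=\frac23$.
\end{proof}

\subsection{From traces to arbitrary states}

Our soundness arguments use the trace. The next lemma extends their conclusions to every shared state. Put $\err(\eta)=\inf_{w>0}(6/w+2e^{2w}\eta)$, which tends to $0$ with $\eta$.

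\begin{lemma}\label{lem:window}
Let $T:L_2(X)\to L_2(Y)$ be a real linear map of norm at most $3$, and let $h,\kappa,\eta\ge0$. Suppose that for every bounded table $A$ on $X$, of any dimension, there is a hermitian matrix $E$ with
\[
\E_y\,(hI+TA(y))_-\le\kappa I+E,\qquad\|E\|_1\le\eta.
\]
Then every quantum strategy satisfies
\[
\E_y\bra\psi(hI+TA(y))\otimes(B_y-I)\ket\psi\le2\kappa+\err(\eta).
\]
\end{lemma}

\begin{proof}
Write $\ket\psi=\sum_i\lambda_i\ket{ii}$ with $\lambda_i>0$, and compress the observables to the supports of the state. Let $S=TA$ and $Q_y=(I-B_y)/2$, so that $0\le Q_y\le I$.

Cut the real line into intervals of length $w$ with a uniformly random offset, and group the indices $i$ by the interval containing $\log\lambda_i$. Let $S^\circ$ be the block-diagonal part of $S$. Indices $i,j$ are separated with probability at most $|\log(\lambda_i/\lambda_j)|/w$, and $\lambda_i\lambda_j|\log(\lambda_i/\lambda_j)|\le(\lambda_i^2+\lambda_j^2)/2$. So, for some offset,
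\[
\Bigl|\E_y\bra\psi(S-S^\circ)\otimes Q\ket\psi\Bigr|\le\frac1w\E_y\sum_{i,j}\lambda_i^2|S_{ij}||Q_{ij}|\le\frac3w.
\]
The last step is Cauchy--Schwarz, using $\E_y|S_{ij}|^2\le9\E_x|A_{ij}|^2$ and the fact that the rows of a contraction have norm at most $1$.

On a block $J$, the table $S^\circ$ is $T$ applied to the compression of $A$, which is bounded. Let $E_J$ be the matrix supplied by the hypothesis. Then
\[
-\E_y\bra\psi(hI+S^\circ)\otimes Q\ket\psi\le\E_y\bra\psi(hI+S^\circ)_-\otimes I\ket\psi\le\kappa+\sum_J\eta|J|\max_{i\in J}\lambda_i^2\le\kappa+e^{2w}\eta.
\]
Add the two bounds and multiply by $2$.
\end{proof}

\section{Hardness of tilted XOR games}

This section proves the following two theorems. Completeness for $\RE$ is meant under polynomial-time reductions.

\begin{theorem}[explicit gap]\label{thm:gap}
For every $s\in(\frac{175}{242},\frac34)$, the problem $\TXOR^*_{3/4,s}$ is $\RE$-complete.
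\end{theorem}

\begin{theorem}[optimal ratio]\label{thm:ratio}
For every $\lambda\in(1,\sqrt2)$, there are constants $c>s>\frac12$ with $c-\frac12=\lambda(s-\frac12)$ such that $\TXOR^*_{c,s}$ is $\RE$-complete.
\end{theorem}

By Theorem~\ref{thm:round}, $\TXOR^*_{c,s}\in\mathsf P$ whenever $c-\frac12>\sqrt2(s-\frac12)$, so the constant in Theorem~\ref{thm:ratio} cannot be increased. Both proofs rest on one decoding lemma.

\subsection{Characters of a repeated linear system}

Fix a constant $N$. A \textbf{context} is a tuple $u=(e_1,\dots,e_N)$ of independent uniform equations of $\cL$. Its labels are $L_u=\prod_jL_{e_j}$.

A \textbf{name} is a pair $\chi=(\sigma,w)$, where $\sigma=\pm1$ and $w$ is a word of length $N$ whose letters are variables or the blank symbol $*$. We write $-\chi=(-\sigma,w)$. Let $\Gamma_u$ be the set of names in which each $w_j$ is blank or a variable of $e_j$. Such a name defines the function
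\[
\chi(\ell)=\sigma\prod_{j:\,w_j\ne*}(-1)^{\ell_j(w_j)}\qquad(\ell\in L_u).
\]
On $L_e$, the product of two of the three variable signs is plus or minus the third. So $\Gamma_u$ is a group of order $2\cdot4^N$ under pointwise multiplication. The name of a product depends on $e_j$ only if both factors are non-blank at $j$.

The characters of $\Gamma_u$ that send the constant function $-1$ to $-1$ are exactly the evaluations at labels. Hence a table that is \textbf{odd}, meaning $A(-\chi)=-A(\chi)$, has its Fourier coefficients on $\Gamma_u$ supported on labels. We denote them by $\widehat A_u(\ell)$.

An operator solution gives the table $W(\sigma,w)=\sigma\bigotimes_jW_{w_j}$ on names, where $W_*=I$. It is odd, and its restriction to each $\Gamma_u$ is a representation. On a no instance, every odd bounded table is far from having this property.

\begin{lemma}\label{lem:decode}
There is a function $\delta(n)\le1$, tending to $0$, with the following property. Let $\cL$ be a no instance, let $J\subseteq\{1,\dots,N\}$, and fix the equations $e_j$ for $j\notin J$. Then every odd bounded table $A$ on names satisfies
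\[
\E_{(e_j)_{j\in J}}\cU(A|_{\Gamma_u})\le\delta(|J|).
\]
\end{lemma}

\begin{proof}
Set $\delta(0)=1$. Let $n=|J|\ge1$ and $p=n^{-2/3}$. Form $K\subseteq J$ by including each element independently with probability $p$. Obtain $u'$ from $u$ by replacing each $e_j$ with $j\in K$ by a uniform variable of $e_j$. Define $L_{u'}$ and the subgroup $\Gamma_{u'}\le\Gamma_u$ as before, and let $\pi:L_u\to L_{u'}$ be restriction.

Given $u$, draw $u'$ and then a uniform element of $\Gamma_{u'}$. Its letters are independent. For $j\in J$, the letter is blank with probability $(1+p)/4$ and equals each variable with probability $(1-p/3)/4$. Its density relative to the uniform measure on $\Gamma_u$ therefore has second moment $(1+p^2/3)^n$. So the two laws are at $\ell_1$ distance at most $\delta'=(e^{n^{-1/3}/3}-1)^{1/2}$.

The table
\[
C_u(\chi)=\sum_\ell\chi(\ell)\widehat A_u(\ell)^3=\E_{\chi_1\chi_2\chi_3=\chi}A(\chi_1)A(\chi_2)A(\chi_3)
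\]
is bounded, and $\cU(A|_{\Gamma_u})=\E_{\chi\in\Gamma_u}\tau(A(\chi)C_u(\chi))$. Changing the law of $\chi$, and then using Cauchy--Schwarz and $\cU\le1$, gives
\[
\E\cU(A|_{\Gamma_u})\le\delta'+\E\sum_\ell\tau\bigl(\widehat A_{u'}(\pi\ell)\widehat A_u(\ell)^3\bigr)\le\delta'+\Bigl(\E\sum_\ell\tau\bigl(\widehat A_{u'}(\pi\ell)^2\widehat A_u(\ell)^2\bigr)\Bigr)^{1/2}.
\]

Condition on $K$ and on the equations outside $K$. The families $\{\widehat A_u(\ell)^2\}$ and $\{(\widehat A_{u'}(\ell')^2)^T\}$ each sum to at most $I$, and they depend only on $u$ and $u'$ respectively. Complete them to measurements and apply them to a maximally entangled state. This is a strategy for $G_\cL^{\otimes|K|}$ whose value is at least the conditional expectation of the last sum. By~\eqref{eq:parrep}, the expression under the square root is at most $\E\theta^{|K|}\le e^{-(1-\theta)n^{1/3}}$.
\end{proof}

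\subsection{Proof of the explicit gap}

The game below is a reweighting of the cube gadget of~\cite{Has01,CCT26}, applied to triples of names. A scalar polynomial inequality takes the place of rigidity in its analysis.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Bob's question is $y=(u,\chi_1,\chi_2,\chi_3)$, where the $\chi_i=(\sigma_i,w^i)$ are uniform in $\Gamma_u$ subject to $\chi_1\chi_2\chi_3=-1$. With probability $\frac{37}{121}$, the verifier requires Bob to answer $+1$. Otherwise it sends $(i,w^i)$ to Alice, for a uniform $i\in\{1,2,3\}$, and requires the product of the answers to be $\sigma_i$. This is a tilted XOR game of polynomial size.

Alice's observables define odd tables $A_i(\sigma,w)=\sigma A_{(i,w)}$. With $S(y)=\sum_iA_i(\chi_i)$ and $h=\frac{37}{28}$, the bias of a strategy is
\[
\Phi=\frac1{h+3}\E_y\bra\psi(hI+S(y))\otimes B_y\ket\psi.
\]
Negating two of the $\chi_i$ preserves the distribution of $y$. Hence a monomial in the $A_i(\chi_i)$ has mean zero unless the three tables occur in it with the same parity. In particular, $\E S=0$ and $\E S^2\le3I$, and $\E S^3$ is the sum of the means of the six orderings of $A_1A_2A_3$.

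\emph{Completeness.} Take $A_i=W$, $B_y=\operatorname{sgn}(hI+S(y))^T$, and a maximally entangled state. The matrices $W(\chi_i)$ commute and have product $-I$, so $S$ has eigenvalues in $\{1,-3\}$. Since $\E S=0$, these have average weights $\frac34$ and $\frac14$. Thus $\E\tau|hI+S|=(h+3)/2$, and the value is $\frac34$.

\emph{Soundness.} Let $q(t)=\frac1{42}(t-\frac12)^2(3-t)=\frac1{42}(-t^3+4t^2-\frac{13}4t+\frac34)$. Expanding gives
\[
q(t)+t+h=\tfrac1{42}\bigl(t+\tfrac52\bigr)^2(9-t).
\]
So $(h+t)_-\le q(t)$ on $[-3,3]$, and for all bounded tables,
\[
\E(hI+S)_-\le\E q(S)\le\tfrac{17}{56}I-\tfrac1{42}\E S^3.
\]
Fourier expansion gives $\E A_1A_2A_3=-\E_u\sum_\ell\widehat A_{1,u}(\ell)\widehat A_{2,u}(\ell)\widehat A_{3,u}(\ell)$. By H\"older's inequality with exponents $(2,4,4)$, Parseval's identity and Lemma~\ref{lem:decode}, this matrix has $1$-norm at most $\delta(N)^{1/2}$. The same holds for the other orderings.

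The map $A\mapsto S$ has norm at most $3$, so Lemma~\ref{lem:window} applies with $\kappa=\frac{17}{56}$ and $\eta=\delta(N)^{1/2}$. Using $\E S=0$, we get
\[
\Phi\le\frac{h+2\kappa+\err(\eta)}{h+3}\le\frac{54}{121}+\err(\eta).
\]
Since $\frac12+\frac{27}{121}=\frac{175}{242}$, a large enough constant $N$ gives $\omega^*<s$.
\end{proof}

\subsection{Proof of the optimal ratio}

In this subsection, $C$ denotes constants that never depend on the matrix dimension, the group or the instance. We fix a degree $k\ge2$ and $\varepsilon\in(0,1)$.

\subsubsection{Kernels and Gaussian chaos}

A \textbf{kernel} on a group $\Gamma$ is a tuple $a=(a_0,\dots,a_k)$, where $a_j$ is a symmetric table on $\Gamma^j$. Set
\[
\langle a,b\rangle=\sum_j\langle a_j,b_j\rangle,\qquad\|a\|_2=\langle a,a\rangle^{1/2},\qquad|a|_p=\max_{j,\vec\chi}\|a_j(\vec\chi)\|_p.
\]
Let $(g_\chi)_{\chi\in\Gamma}$ be independent standard Gaussians, and write ${:}\cdots{:}$ for the Wick product; see~\cite{Jan97} for the standard facts used here. Define
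\[
\sG a=\sum_j\frac{|\Gamma|^{-j/2}}{\sqrt{j!}}\sum_{\vec\chi\in\Gamma^j}a_j(\vec\chi)\,{:}g_{\chi_1}\cdots g_{\chi_j}{:}
=\sum_j\frac1{\sqrt{j!}}\sum_{\vec z\in\widehat\Gamma^j}\widehat a_j(\vec z)\,{:}\tilde g_{z_1}\cdots\tilde g_{z_j}{:}\,,
\]
where the $\tilde g_z=|\Gamma|^{-1/2}\sum_\chi z(\chi)g_\chi$ are again independent standard Gaussians. The map $\sG$ is an isometry onto the polynomials of degree at most $k$. Let $\sO_\rho$ multiply $a_j$ by $\rho^j$. Under $\sG$ this is the Ornstein--Uhlenbeck operator, which we also call $\sO_\rho$. For $0\le\rho\le1$ it contracts every $p$-norm.

Put $D_\chi=|\Gamma|^{1/2}\partial/\partial g_\chi$ and $\partial_z=\partial/\partial\tilde g_z=\E_\chi z(\chi)D_\chi$. The \textbf{influence} of $a$ is
\begin{equation}\label{eq:inf}
\Inf(a)=\sum_z\|\partial_z\sG a\|_4^4=\E_{\chi_1\chi_2\chi_3\chi_4=1}\E_g\tau\bigl(D_{\chi_1}\sG a\cdots D_{\chi_4}\sG a\bigr).
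\end{equation}
Its fourth root is a seminorm that $\sO_\rho$ does not increase.

Wick's formula expresses the expected trace of a product of chaoses as a sum over pairings of their arguments, with no pair inside a single factor. Each term is an average of traces of kernel values, with one uniform group element for each pair. H\"older's inequality therefore gives, for even $p$,
\begin{equation}\label{eq:wick}
\|\sG a\|_p^p\le C(k,p)\sum_j\E_{\vec\chi}\|a_j(\vec\chi)\|_p^p.
\end{equation}
Applying this to each $\partial_z\sG a$ and summing over $z$ yields
\begin{equation}\label{eq:infU}
\Inf(a)\le C(k)\sum_{j\ge1}\ \E_{\chi_2,\dots,\chi_j}\cU\bigl(a_j(\,\cdot\,,\chi_2,\dots,\chi_j)\bigr).
\end{equation}

We use two \textbf{test functions} $\Psi$: the convolutions of $|t|$ and of $(|t|-1)_+$ with the centred Gaussian density of variance $\varepsilon^2$. Each is even, convex and $1$-Lipschitz, and exceeds the original function by an amount in $[0,\varepsilon]$. Moreover, $\Psi'(t)=\int\frac{e^{i\vartheta t}-1}{i\vartheta}\varrho(\vartheta)\,d\vartheta$ for a function $\varrho$ with Gaussian decay. By Duhamel's formula, the $r$th derivative of $F\mapsto e^{i\vartheta F}$ is $(i\vartheta)^r$ times an average of products of the directions interlaced with unitaries. So the matrix function $\Psi'$ satisfies
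\begin{equation}\label{eq:smooth}
\|d^r\Psi'(F)[F_1,\dots,F_r]\|_p\le C(r,\varepsilon)\prod_i\|F_i\|_{pr}\qquad(r,p\ge1).
\end{equation}

The next lemma shows that kernels with bounded entries and small influence keep these properties under $\Psi'$.

\begin{lemma}\label{lem:closure}
Let $p\ge4$ be even, let $|a|_{kp}\le M$, and let $\sG b$ be the part of $\Psi'(\sG a)$ of degree at most $k$. Then
\[
\|b\|_2\le1,\qquad|b|_p\le C(k,p,M,\varepsilon),\qquad\Inf(b)\le C(k,\varepsilon)\Inf(a).
\]
If $\Gamma=\Gamma_u$ and $a$ is odd in each argument, then so is $b$.
\end{lemma}

\begin{proof}
Let $f=\sG a$ and $B=\Psi'(f)$. The first bound holds because $\|B\|_\infty\le1$. Gaussian integration by parts gives
\[
b_j(\vec\chi)=(j!)^{-1/2}\E D_{\chi_1}\cdots D_{\chi_j}B.
\]
The chain rule writes this derivative as a sum, over partitions of $\{1,\dots,j\}$, of derivatives of $\Psi'$ applied to iterated $D$-derivatives of $f$. Each iterated derivative of $f$ is a chaos whose kernel values are bounded multiples of values of $a$. Now~\eqref{eq:wick} and~\eqref{eq:smooth} give the second bound. If $a$ is odd, then $f$, and hence $B$, depends only on the differences $g_\chi-g_{-\chi}$. So $D_{-\chi}B=-D_\chi B$ and $b$ is odd.

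Let $\Pi$ be the projection onto degree at most $k-1$. Then $\partial_z\sG b=\Pi\partial_zB$, and $\|\partial_zB\|_4\le C\|\partial_zf\|_4$ by~\eqref{eq:smooth}. It remains to bound $\Pi$ on $L_4$. On polynomials of degree at most $3k$, Lagrange interpolation writes $\Pi$ as a fixed linear combination of operators $\sO_\rho$ with $\rho\in[0,1]$. Hence, for $P=\Pi F$,
\[
\|P\|_4^4=\langle F,\Pi(P^3)\rangle\le\|F\|_4\cdot C(k)\|P^3\|_{4/3}=C(k)\|F\|_4\|P\|_4^3.\qedhere
\]
\end{proof}

\subsubsection{An invariance principle}

Let $\mu$ be a finitely supported real distribution with mean $0$ and variance $1$. Let $V=\F_2^m$, let $\phi:V\to\Gamma$ be a uniform homomorphism, and let $\xi=(\xi_z)_{z\in\widehat V}$ have independent entries of law $\mu$. Pull a kernel $a$ back to $V$ by
\[
a^\phi_j(v_1,\dots,v_j)=\begin{cases}a_j(\phi(v_1),\dots,\phi(v_j))&\text{if $v_1,\dots,v_j$ are linearly independent,}\\0&\text{otherwise,}\end{cases}
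\]
and define the table
\[
\sQ^\mu_ma(\phi,\xi)=\sum_j\frac1{\sqrt{j!}}\sum_{z_1,\dots,z_j\text{ distinct}}\widehat{a^\phi_j}(\vec z)\,\xi_{z_1}\cdots\xi_{z_j}.
\]
Linearly independent vectors have independent uniform images under $\phi$. Thus $\|\sQ_m^\mu a\|_2^2\le\E_\phi\|a^\phi\|_2^2\le\|a\|_2^2$.

\begin{proposition}\label{prop:inv}
There is a constant $C_\star(M)$, depending also on $k,\mu,\varepsilon$, such that for both test functions, all $m\ge2k$ and all kernels with $|a|_4\le M$,
\[
\E\tau\Psi(\sQ^\mu_ma)\le\E\tau\Psi(\sG a)+C_\star(M)\bigl(\Inf(a)^{1/2}+m^{-1/2}\bigr).
\]
\end{proposition}

\begin{proof}
We use the following replacement estimate. Let $r_1,\dots,r_n,r'_1,\dots,r'_n$ be independent centred random vectors with $\operatorname{Cov}(r'_i)\le\operatorname{Cov}(r_i)$. Let $P$ be a hermitian-valued function that is affine in each of $n$ vector arguments. Let $\Delta_i$ be the part of $P$ linear in argument $i$, evaluated at $(r'_1,\dots,r'_{i-1},r_i,\dots,r_n)$, and let $\Delta'_i$ be the same with $r'_i$ in place of $r_i$. Then
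\begin{equation}\label{eq:lind}
\E\tau\Psi(P(r'))-\E\tau\Psi(P(r))\le C(\varepsilon)\sum_i\bigl(\|\Delta_i\|_3^3+\|\Delta'_i\|_3^3\bigr).
\end{equation}
To see this, replace one argument at a time and expand to second order around the value $0$ of that argument. The linear terms have mean zero. The quadratic term does not increase, because $\tau\Psi$ is convex. The remainder is bounded by~\eqref{eq:smooth}, since the third derivative of $t\mapsto\tau\Psi(F+t\Delta)$ is $\tau(\Delta\,d^2\Psi'(F+t\Delta)[\Delta,\Delta])$. When the covariances are equal, \eqref{eq:lind} bounds the absolute value of the difference.

\emph{Step 1: from $\mu$ to Gaussians on $V$.} Fix $\phi$ and let $f=\sG a^\phi$. Let $\mathfrak h_j$ be the orthonormal Hermite polynomials. Then $f$ is affine in each vector $r_z=(\mathfrak h_1(\tilde g_z),\dots,\mathfrak h_k(\tilde g_z))$. Substituting $r'_z=(\xi_z,0,\dots,0)$ deletes the terms with a repeated index and gives $\sQ^\mu_ma(\phi,\xi)$.

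Let $\Delta^0_z=f-\E_{\tilde g_z}f$. We claim that $\|\Delta_z\|_p$ and $\|\Delta'_z\|_p$ are at most $C\|\Delta^0_z\|_p$ for $p=2,4$. Choose a bounded function $q$ with $\E q(g)\mathfrak h_j(g)=\mathbf 1_{j=1}$ for $0\le j\le k$; a suitable polynomial times the indicator of $[-1,1]$ will do. For small $|\lambda|$, the density $1+\lambda\xi_zq(\tilde g_z)$ couples $\xi_z$ with $\tilde g_z$ so that $\E[r_z\mid\xi_z]=\lambda r'_z$. Thus the hybrids formed with $\lambda r'$ in place of $r'$ are conditional expectations of $\Delta^0_z$. They are polynomials of degree at most $k$ in $\lambda$, so Lagrange extrapolation to $\lambda=1$ proves the claim.

Orthogonality gives $\sum_z\|\Delta^0_z\|_2^2\le k\|a^\phi\|_2^2\le C$. The vector-valued Gaussian Poincar\'e inequality~\cite{Pis86} gives $\|\Delta^0_z\|_4\le C\|\partial_zf\|_4$. (Rotate $\tilde g_z$ into an independent copy; the velocity is a standard Gaussian independent of the position.) Since $\|\Delta\|_3^3\le\|\Delta\|_2\|\Delta\|_4^2$, estimate~\eqref{eq:lind} and Cauchy--Schwarz yield
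\[
\E_\xi\tau\Psi(\sQ_m^\mu a)\le\E\tau\Psi(\sG a^\phi)+C\Inf(a^\phi)^{1/2}.
\]

\emph{Step 2: the influence on $V$.} Expand the right side of~\eqref{eq:inf} by Wick's formula. The result is a fixed linear combination of averages of traces of four kernel values. These involve $\chi_1,\chi_2,\chi_3$, their product $\chi_4$, and at most $2k$ further independent elements, and each factor contains exactly one of $\chi_1,\dots,\chi_4$.

The same expansion holds for $a^\phi$ on $V$. There, the at most $2k+3$ free vectors are linearly independent except with probability $2^{2k+3-m}$. When they are, no factor is set to zero and their images under $\phi$ are independent and uniform. Each trace is at most $M^4$ in absolute value, so
\[
\E_\phi\Inf(a^\phi)\le\Inf(a)+C2^{-m}.
\]

\emph{Step 3: Gaussians and samples.} For independent uniform $\chi_1,\dots,\chi_n\in\Gamma$ and signs $\sigma_1,\dots,\sigma_n$, let
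\[
\sS_na=\sum_j\frac{n^{-j/2}}{\sqrt{j!}}\sum_{i_1,\dots,i_j\text{ distinct}}\sigma_{i_1}\cdots\sigma_{i_j}\,a_j(\chi_{i_1},\dots,\chi_{i_j}).
\]
We claim that, on any group,
\begin{equation}\label{eq:sample}
|\E\tau\Psi(\sS_na)-\E\tau\Psi(\sG a)|\le Cn^{-1/2}.
\end{equation}
Write $g=n^{-1/2}\sum_ir_i$ with independent standard Gaussian vectors $r_i$. Expand $\sG a$, and let $P(r)$ consist of the terms that use each $r_i$ at most once. The omitted terms have squared $2$-norm at most $k^2\|a\|_2^2/n$. Let $r'_i$ be $|\Gamma|^{1/2}\sigma_i$ times the indicator vector of $\chi_i$. It has identity covariance, and $P(r')=\sS_na$.

In any hybrid, the part linear in argument $i$ has the form $\sum_{J\ni i,\,|J|\le k}n^{-|J|/2}F_J$. Here $F_J$ is linear in each argument indexed by $J$, and $\|F_J\|_4\le C$ by Wick's formula and H\"older's inequality. The arguments are independent and symmetric. So $\E\tau(F_{J_1}\cdots F_{J_4})$ vanishes unless every index occurs an even number of times. For given sizes, there are at most $Cn^{\sum_l(|J_l|-1)/2}$ such quadruples. Hence $\|\Delta_i\|_4^4,\|\Delta'_i\|_4^4\le Cn^{-2}$, and~\eqref{eq:lind} proves~\eqref{eq:sample}.

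\emph{Step 4: from $V$ to $\Gamma$.} Take $n=\lfloor m/2\rfloor$. The $n$ samples from $V$ in $\sS_na^\phi$ are linearly independent except with probability $2^{n-m}$. Conditioned on independence, and with $\phi$ random, $\sS_na^\phi$ has the same law as $\sS_na$. Both have bounded $2$-norm and $\Psi$ grows linearly, so their expectations of $\tau\Psi$ differ by at most $C2^{-m/4}$. Applying~\eqref{eq:sample} on $V$ and on $\Gamma$ gives
\[
|\E_\phi\E\tau\Psi(\sG a^\phi)-\E\tau\Psi(\sG a)|\le Cm^{-1/2}.
\]
Together with Steps 1 and 2, this proves the proposition.
\end{proof}

\subsubsection{The transfer operator}

Let $\mathcal K$ be the real Hilbert space of families $a=(a_u)$, where $a_u$ is a kernel on $\Gamma_u$ that is odd in each argument. Inner products and $\Inf(a)$ are now averaged over $u$, and $|a|_p$ is maximised over $u$. The map $\sQ^\mu_m$ is a contraction from $\mathcal K$ to the tables in the variables $(u,\phi,\xi)$. Adjoints are taken with respect to $\mathcal K$. Proposition~\ref{prop:inv} and Lemma~\ref{lem:closure} extend to $\mathcal K$ by averaging over $u$.

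We record a homomorphism $\phi:V\to\Gamma_u$ as the list of names $(\phi(v))_{v\in V}$. A table is \textbf{blind} if it depends on $(u,\phi)$ only through this list. The following lemma is the only place in the construction where we use that $\cL$ is a no instance.

\begin{lemma}\label{lem:blind}
For each $m$, there is a function $\delta_m(N)$ tending to $0$ such that, on a no instance, every bounded blind table $B$ gives a kernel $b=(\sQ^\mu_m)^*B$ with
\[
\|b\|_2\le1,\qquad|b|_\infty\le2^{km},\qquad\Inf(b)\le C(k)2^{4km}\delta_m(N).
\]
\end{lemma}

\begin{proof}
The first bound holds because $\sQ_m^\mu$ is a contraction. For linearly independent $\vec v\in V^j$, define
\[
F_{\vec v}(\phi)=\frac1{\sqrt{j!}}\sum_{z_1,\dots,z_j\text{ distinct}}z_1(v_1)\cdots z_j(v_j)\,\E_\xi\bigl[B(\phi,\xi)\,\xi_{z_1}\cdots\xi_{z_j}\bigr],
\]
and let $F_{\vec v}=0$ for dependent tuples, which are then omitted from the average below. This table is blind and has operator norm at most $2^{km}$. By the definition of $\sQ_m^\mu$, the kernel $b_{u,j}$ is the part, odd in each argument, of
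\[
\vec\chi\ \longmapsto\ \E_{\vec v}\ \E_\phi\bigl[F_{\vec v}(\phi)\bigm|u,\ \phi(\vec v)=\vec\chi\bigr].
\]
This gives the second bound.

Extend $\vec v$ to a basis $v_1,\dots,v_m$, and parametrise $\phi$ by the independent uniform elements $\chi_i=\phi(v_i)$. Let $A'$ be the odd part of $\chi_1\mapsto F_{\vec v}(\phi)$. By~\eqref{eq:infU} and the convexity of $\cU$, it suffices to bound $\E\cU(A')$ over $u$ and $\chi_2,\dots,\chi_m$.

Let $J$ be the set of coordinates at which $\chi_2,\dots,\chi_m$ are all blank. Condition on these names and on $(e_j)_{j\notin J}$. A letter is blank with probability $\frac14$ whatever the equation is, so the equations in $J$ remain independent and uniform. Every $\phi(v)$ equals $\chi'$ or $\chi_1\chi'$, for a now fixed name $\chi'$ that is blank on $J$. Hence the list recording $\phi$ is a function of the name $\chi_1$ alone. Lemma~\ref{lem:decode} bounds the conditional expectation of $\cU(A')$ by $2^{4km}\delta(|J|)$. Since $|J|$ is binomial with parameters $N$ and $4^{1-m}$, we may take $\delta_m(N)=\E\delta(|J|)$.
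\end{proof}

\begin{proposition}\label{prop:transfer}
Let $\mu,\nu$ be finitely supported distributions with rational values and probabilities, mean $0$ and variance $1$. Let $\varepsilon\in(0,1)$ be rational. From $\cL$, one can compute in polynomial time finite probability spaces $X,Y$ and a rational map $T:L_2(X)\to L_2(Y)$ with the following properties.
\begin{enumerate}
\item[(i)] $\|T\|\le1$, $T1=1$, and $\E TA=\E A$ for all $A$.
\item[(ii)] On a yes instance, there are mean-zero tables $\Xi$ on $X$ and $Z$ on $Y$, with eigenvalues in the supports of $\mu$ and $\nu$ respectively, such that $\langle T\Xi,Z\rangle\ge1-3\varepsilon$.
\item[(iii)] On a no instance, every bounded table $A$ satisfies $\E\tau(|TA|-I)_+\le9\varepsilon$.
\item[(iv)] The sum $\sum_{x,y}\Pr[y]\,|T_{y,x}|$ does not depend on $\cL$.
\end{enumerate}
If $\mu$ is symmetric, one can also compute a map $T_0$ of norm at most $1$ that satisfies (ii)--(iv) and has $\E T_0A=0$ for all $A$.
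\end{proposition}

\begin{proof}
\emph{Parameters.} Let $\rho=1-\varepsilon$. Choose $k\ge2$ with $\rho^k\le\varepsilon$, and an integer $R\ge\varepsilon^{-2}$. Put $p_t=4k^{R+1-t}$ for $1\le t\le R+1$. Take $C_\star$ nondecreasing and valid for both $\mu$ and $\nu$.

Set $M_1=1$. Given $M_t$, choose $m_t\ge2k$ such that
\[
C_\star(M_t)\,m_t^{-1/2}\le\varepsilon,\qquad2^{1-m_t}\le\varepsilon^2.
\]
For $t\le R$, set $M_{t+1}=M_t+L_t$, where $L_t$ is specified below. Finally, choose $\delta_0>0$ with $C_\star(M_{R+1})M_{R+1}^2\delta_0^{1/2}\le\varepsilon$, and then $N$ with $\delta_{m_t}(N)\le\delta_0$ for all $t\le R$.

Define norms on $\mathcal K$ by
\[
\|a\|_{(t)}=\max\bigl\{|a|_{p_t},\ (\Inf(a)/\delta_0)^{1/4}\bigr\}.
\]
They are nonincreasing in $t$, and $\sO_\rho$ does not increase them. By Lemmas~\ref{lem:blind} and~\ref{lem:closure}, we can choose $L_t$, depending only on $k,\varepsilon,p_t,M_t,m_t$, so that $\|b\|_{(t+1)}\le L_t$ in both of these cases:
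\begin{enumerate}
\item[(a)] $b=(\sQ^\nu_{m_t})^*B$ for a bounded blind table $B$, on a no instance;
\item[(b)] $\sG b$ is the part of degree at most $k$ of $\Psi'(\sG a)$, for some $a$ with $\|a\|_{(t)}\le M_t$.
\end{enumerate}
In particular, $L_t$ does not depend on $\delta_0$ or $N$, so the choices are not circular. By Proposition~\ref{prop:inv}, for either distribution and all $t\le R+1$,
\begin{equation}\label{eq:invuse}
\|a\|_{(t)}\le M_t\quad\Longrightarrow\quad\E\tau\Psi(\sQ_{m_t}a)\le\E\tau\Psi(\sG a)+2\varepsilon.
\end{equation}

\emph{Construction.} Abbreviate $\sQ_A=\sQ^\mu_{m_{R+1}}$, and $\sQ_t=\sQ^\nu_{m_t}$ for $t\le R$. The space $X$ consists of the arguments $(u,\phi,\xi)$ of $\sQ_Aa$. To sample from $Y$, choose $t\in\{1,\dots,R\}$ uniformly, sample the arguments $(u,\phi,\xi)$ of $\sQ_ta$, and keep only $t$, $\xi$ and the list of names recording $\phi$. For $y=(t,\phi,\xi)$, define
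\[
TA(y)=\E\bigl[\sQ_t\sO_\rho\sQ_A^*A\bigm|y\bigr].
\]
Writing $B_t$ for the blind table $B(t,\cdot)$, this says
\begin{equation}\label{eq:form}
\langle TA,B\rangle=\E_t\,\langle\sO_\rho\sQ_A^*A,\ \sQ_t^*B_t\rangle.
\end{equation}
The map $T$ is a composition of contractions, each of which preserves constants and means. This proves (i).

There are polynomially many contexts, each contributing a constant number of coefficients. These are rational, since each factor $(j!)^{-1/2}$ occurs twice. In~\eqref{eq:form}, the coefficient of a pair $(x,y)$ comes only from the context $u$ contained in $x$. It equals $\Pr[u]$ times a number determined by $t$, the two vectors $\xi$, and the two homomorphisms into $\Gamma_u$. All the groups $\Gamma_u$ are isomorphic by maps preserving $-1$, so (iv) follows.

\emph{Completeness.} View the table $W$ of an operator solution as a unit vector of $\mathcal K$, supported in degree $1$. Each $W\circ\phi$ is a representation of $V$. So $W(\phi(v))=\sum_zz(v)P^\phi_z$ for a projective measurement $P^\phi$ that depends only on the list of names. Let $\Xi$ and $Z_t$ be the table $\sum_z\xi_zP^\phi_z$, at Alice's scale and at scale $m_t$ respectively. These have mean zero, $2$-norm $1$, and the required eigenvalues.

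At scale $m$, omitting $v=0$ gives $\widehat{W^\phi}(z)=P^\phi_z-2^{-m}I$, so $\langle\sQ_mW,\sum_z\xi_zP^\phi_z\rangle=1-2^{-m}$. Hence $\sQ_A^*\Xi$ and $\sQ_t^*Z_t$, which have norm at most $1$, are both within distance $\varepsilon$ of $W$. By~\eqref{eq:form}, $\langle T\Xi,Z\rangle\ge\rho-2\varepsilon$, which is (ii).

\emph{Soundness.} Let $A$ be bounded and let $a=\sQ_A^*A$, so that $\|a\|_2\le1$. Let $a^t$ be the point nearest to $a$ in the convex set $\{b:\|b\|_{(t)}\le M_t\}$. These sets increase with $t$ and contain $0$. So the numbers $\eta_t\ge0$ defined by
\[
\eta_t^2=\|a-a^t\|_2^2-\|a-a^{t+1}\|_2^2
\]
satisfy $\sum_t\eta_t^2\le1$, and $\E_t\eta_t\le\varepsilon$. Moreover,
\begin{equation}\label{eq:orth}
\|b\|_2\le1\ \text{ and }\ \|b\|_{(t+1)}\le L_t\quad\Longrightarrow\quad|\langle a-a^t,b\rangle|\le\eta_t.
\end{equation}
Indeed, $\lambda=\langle a-a^t,b\rangle$ has $|\lambda|\le1$. So $a^t+\lambda b$ lies in the next set, and its squared distance to $a$ is at most $\|a-a^t\|_2^2-\lambda^2$.

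Fix $t$, and let $\Psi$ be the test function that smooths $(|\cdot|-1)_+$. For any table $F$,
\[
\E\tau(|F|-I)_+=\max_{B\text{ bounded}}\bigl(\langle F,B\rangle-\|B\|_1\bigr),
\]
and the maximum is attained at a function of $F$. For $F=(TA)_t$, the maximiser $B$ is therefore blind. Put $f=\sG\sO_\rho a^t$. Using (a) with~\eqref{eq:orth}, and then~\eqref{eq:invuse}, we get
\begin{align}
\E\tau(|(TA)_t|-I)_+&=\langle a,\sO_\rho\sQ_t^*B\rangle-\|B\|_1\notag\\
&\le\eta_t+\langle\sQ_t\sO_\rho a^t,B\rangle-\|B\|_1\notag\\
&\le\eta_t+\E\tau\Psi(\sQ_t\sO_\rho a^t)\ \le\ \eta_t+\E\tau\Psi(f)+2\varepsilon.\label{eq:first}
\end{align}

It remains to show that $f$ is nearly bounded. Let $B'=\Psi'(f)$, and let $\sG b'$ be its part of degree at most $k$. Convexity and $\Psi(\pm1)\le\varepsilon$ give $\Psi(r)\le r\Psi'(r)-|\Psi'(r)|+\varepsilon$ for all real $r$. Therefore
\begin{equation}\label{eq:second}
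\E\tau\Psi(f)\le\langle a^t,\sO_\rho b'\rangle-\|B'\|_1+\varepsilon.
\end{equation}
By (b), the kernel $\sO_\rho b'$ satisfies the hypothesis of~\eqref{eq:orth}, and also that of~\eqref{eq:invuse} at index $R+1$. We apply the latter with the test function that smooths $|\cdot|$, and use that $A$ is bounded:
\begin{align*}
\langle a^t,\sO_\rho b'\rangle&\le\eta_t+\langle A,\sQ_A\sO_\rho b'\rangle\le\eta_t+\|\sQ_A\sO_\rho b'\|_1\\
&\le\eta_t+\|\sG\sO_\rho b'\|_1+3\varepsilon\le\eta_t+\|B'\|_1+4\varepsilon.
\end{align*}
The last step holds because $\|\sG\sO_\rho b'-\sO_\rho B'\|_2\le\rho^k\le\varepsilon$ and $\sO_\rho$ contracts the $1$-norm. With~\eqref{eq:first} and~\eqref{eq:second}, this gives $\E\tau(|(TA)_t|-I)_+\le2\eta_t+7\varepsilon$. Averaging over $t$ proves (iii).

Finally, if $\mu$ is symmetric, let $T_0A$ be $T$ applied to $\frac12(A(u,\phi,\xi)-A(u,\phi,-\xi))$. This preliminary operation is a contraction that preserves boundedness, fixes $\Xi$, and produces a table of mean zero. The argument for (iv) is unchanged.
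\end{proof}

\subsubsection{Proof of the reduction}

For rational $r>0$, let $\nu_r$ take the values $r$ and $-1/r$ with probabilities $1/(1+r^2)$ and $r^2/(1+r^2)$. It has mean $0$ and variance $1$. On its support, the sign function equals $t\mapsto\alpha_0+\alpha_1t$, where
\[
\alpha_0=\frac{1-r^2}{1+r^2},\qquad\alpha_1=\frac{2r}{1+r^2}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Apply Proposition~\ref{prop:transfer} with $\mu$ uniform on $\{\pm1\}$ and $\nu=\nu_r$. Consider the functional
\[
\Phi_0=\E_y\bra\psi(I+T_0A(y))\otimes B_y\ket\psi.
\]
By (iv), the absolute values of its coefficients sum to a constant $\Lambda$. So $\Phi_0/\Lambda$ is the bias functional of a tilted XOR game.

On a yes instance, use a maximally entangled state and the observables $A=\Xi$ and $B=(\alpha_0I+\alpha_1Z)^T$. By (ii), $\Phi_0\ge\alpha_0+\alpha_1(1-3\varepsilon)$.

On a no instance, (iii) gives $\|\E_y(I+T_0A(y))_-\|_1\le9\varepsilon$ for every bounded table $A$. Lemma~\ref{lem:window} applies with $h=1$ and $\kappa=0$. Since $\E T_0A=0$, every strategy satisfies
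\[
\Phi_0=1+\E_y\bra\psi(I+T_0A(y))\otimes(B_y-I)\ket\psi\le1+\err(9\varepsilon).
\]

As $r\to\sqrt2-1$, both $\alpha_0$ and $\alpha_1$ tend to $1/\sqrt2$. We can therefore fix $r$ and $\varepsilon$ so that
\[
\beta_1:=\alpha_0+\alpha_1(1-3\varepsilon)>\lambda\bigl(1+\err(9\varepsilon)\bigr).
\]
Take $c=\frac12+\frac{\beta_1}{2\Lambda}$ and $s=\frac12+\frac{\beta_1}{2\lambda\Lambda}$.
\end{proof}

\section{Hardness as a function of completeness and soundness values}\label{sec:cs}

For $\frac12<c<1$, let $s^*(c)$ be the infimum of the $s$ for which $\TXOR^*_{c,s}$ is undecidable.

\begin{corollary}
For all $c\in(\frac12,1)$,
\[
\frac12+\frac{c-\frac12}{\sqrt2}\ \le\ s^*(c)\ \le\ \max\Bigl\{\frac12+\frac{108}{121}\Bigl(c-\frac12\Bigr),\ 1-\frac{134}{121}(1-c)\Bigr\}.
\]
The lower bound is tight at the left endpoint:
\[
\lim_{c\to1/2}\frac{s^*(c)-\frac12}{c-\frac12}=\frac1{\sqrt2}.
\]
\end{corollary}

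\begin{proof}
The lower bound follows from Theorem~\ref{thm:round}. For the rest we mix games, as in~\cite[Section 5]{CCT26}. If two games on disjoint question sets are played with probabilities $q$ and $1-q$, their quantum biases average with these weights. The game with one question pair has bias $1$. The inner-product XOR game on $n$-bit strings has bias between $0$ and $2^{-n/2}$, by the operator norm of its game matrix. So hardness at $(c,s)$ implies hardness in the interior of the triangle with vertices $(c,s)$, $(\frac12,\frac12)$ and $(1,1)$. Theorem~\ref{thm:gap} now gives the upper bound, and Theorem~\ref{thm:ratio} gives the limit.
\end{proof}

In particular, $0.6767<s^*(\frac34)<0.7232$. Its exact value remains open.

\section{Extensions to other models}\label{sec:ext}

\subsection{General binary games}

The next theorem matches the second part of Theorem~\ref{thm:round}.

\begin{theorem}\label{thm:binary}
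For every $\lambda\in(1,\frac32)$, there is a constant $\beta_0>0$ such that it is $\RE$-complete to distinguish $\beta^*\ge\lambda\beta_0$ from $\beta^*<\beta_0$ for binary games. This holds already for two-sided tilted XOR games.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:transfer} with $\mu=\nu_r$, and with $\nu$ the reflection of $\nu_r$ about $0$. Let
\[
\Phi_0=\E_x\bra\psi A_x\otimes I\ket\psi+\E_y\bra\psi I\otimes B_y\ket\psi-\E_y\bra\psi TA(y)\otimes B_y\ket\psi.
\]
By (iv), dividing by a constant $\Lambda$ turns this into the bias functional of a two-sided tilted XOR game.

On a no instance, (i), (iii) and Lemma~\ref{lem:window}, applied to $-T$, give
\[
\Phi_0=1+\E_y\bra\psi(I-TA(y))\otimes(B_y-I)\ket\psi\le1+\err(9\varepsilon).
\]
On a yes instance, use a maximally entangled state with $A=\alpha_0I+\alpha_1\Xi$ and $B=(\alpha_0I-\alpha_1Z)^T$. Both are hermitian unitaries. By (i) and (ii),
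\[
\Phi_0\ge2\alpha_0-\alpha_0^2+\alpha_1^2(1-3\varepsilon).
\]
As $r\to1/\sqrt3$ and $\varepsilon\to0$, we have $\alpha_0\to\frac12$ and $\alpha_1^2\to\frac34$. The two bounds then tend to $1$ and $\frac32$. Fix $r$ and $\varepsilon$ so that their ratio exceeds $\lambda$, and let $\lambda\beta_0$ be the second bound divided by $\Lambda$.
\end{proof}

\subsection{Commuting-operator strategies}

Let $\bco$ be the supremum of the bias when the players' observables act on a common Hilbert space, possibly of infinite dimension, and Alice's commute with Bob's. For XOR games, $\bco=\beta^*$~\cite{Tsi87}. Our results give the exact extent to which this fails for binary games.

\begin{corollary}
The supremum of $\bco/\beta^*$ is $\sqrt2$ over tilted XOR games, and $\frac32$ over binary games with $\beta^*>0$.
\end{corollary}

\begin{proof}
Commuting-operator strategies also supply feasible vectors, so $\bco\le\bvec$. Theorem~\ref{thm:round} then gives the upper bounds.

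Suppose that $\bco\le\lambda\beta^*$ for all tilted XOR games, with $1<\lambda<\sqrt2$, and apply Theorem~\ref{thm:ratio} with this $\lambda$. Games from no instances have $\bco<2c-1$, whereas games from yes instances have $\bco\ge2c-1$. The hierarchy of~\cite{NPA08} computes upper bounds converging to $\bco$. It would therefore certify exactly the no instances, and the complement of the halting problem would lie in $\RE$, a contradiction. The argument for binary games is the same, using Theorem~\ref{thm:binary}.
\end{proof}

\subsection{Tracial strategies}

Every honest strategy in our reductions uses projective measurements on a maximally entangled state, while soundness holds for all states. Theorems~\ref{thm:gap}, \ref{thm:ratio} and~\ref{thm:binary} therefore hold, with the same constants, for the quantum tracial value studied in~\cite{CCT26}.

\end{document}
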